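\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bH}{{\bf H}}
\newcommand{\boldeta}{\boldsymbol\eta}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Singular structure of coupled cluster amplitudes\\
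near coalescence points of electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coupled cluster theory describes electron correlation by nonlinear, nonlocal equations for pair-amplitudes.
For a model of random phase approximation (RPA) type with smooth nuclear potentials, Flad and Flad-Harutyunyan
identified the individual Goldstone diagrams with kernel functions of classical pseudo-differential operators.
We prove this for the solutions themselves. In every $H^1$ solution of that model, and of the full CCD and CCSD
equations with point nuclei, the pair-amplitudes have the form $a+|\bx_1-\bx_2|\,b$ with $a,b$ smooth away from
the nuclei, and they satisfy the $s$- and $p$-wave cusp conditions. Neither smallness nor convergence of an
iteration is assumed. We sharpen the rule for the order of a diagram, correct it in the presence of particle
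ladders, and show that the diagram series, with particle ladders resummed, is an asymptotic expansion of every
solution of the RPA model. Finally, we determine the local singular value asymptotics of pair-amplitudes.
\end{abstract}

\section{Introduction}
Coupled cluster (CC) theory, cf.~\cite{BM07,HJO00}, is the standard hierarchy of accurate many-particle models
in quantum chemistry. Its numerical analysis has concentrated on existence, local uniqueness and Galerkin error
estimates in the energy space, cf.~\cite{S09,R13,RS13,HMW23}. To turn such estimates into convergence rates one
has to know how the amplitudes behave where two electrons meet. For eigenfunctions of the Schr\"odinger operator
this question goes back to Kato \cite{K57}. Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen \cite{FHHS09}
proved that near a simple coalescence point an eigenfunction equals $a+|\bx_1-\bx_2|\,b$ with real analytic $a,b$.
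Truncated CC equations are nonlinear and nonlocal, and are not covered by these results. Linear pair models were
studied in \cite{FHS15}. The closest earlier work is that of Flad and Flad-Harutyunyan \cite{FF18}, who consider
a nonlinear RPA model with smooth nuclear potentials. Their Theorem~1 identifies each Goldstone diagram with the
kernel of a classical pseudo-differential operator without logarithmic terms, and gives a rule for its order.
It concerns finitely many steps of an iteration and contains no bounds that would allow passage to the limit.

Our main result, stated in Section~\ref{results}, gives this structure for every weak solution. It admits point
nuclei and nonlocal exchange, and it covers the complete CC equations with doubles (CCD) and with singles and
doubles (CCSD). We then return to the diagrams, refine their classification and relate them to the solutions.

The idea of treating the ring terms in an algebra of operators is taken from \cite{FF18}. We do not use the edge
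calculus employed there. Instead we first prove smoothness along the set of coalescence points, by a local
deformation of $\R^3$. This device is due to Hunziker \cite{Hu86} and was applied to electron densities by Jecko
\cite{J10}; see \cite{FHHS02} for the related use of tangential derivatives. We combine it with the implicit
function theorem, in the manner of Angenent's parameter trick \cite{A90}. The behaviour in the normal direction
then follows from a bootstrap argument based on Hadamard's construction \cite{H23}.

\subsection{Continuous coupled cluster models}
\label{models}
Let $\Sigma\subset\R^3$ be the finite, possibly empty, set of point nuclei and $\Omega:=\R^3\setminus\Sigma$.
We write $C_b^\infty$ for the smooth functions with bounded derivatives of all orders, and
$H^\infty:=\bigcap_sH^s$. A \emph{cut-off function} is a real $\chi\in C_b^\infty(\R^3)$ which vanishes near
$\Sigma$. It need not have compact support, and $\chi=1$ is admitted if $\Sigma=\emptyset$. To account for spin,
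orbitals take values in $\R^2$ and two-particle functions in the real $2\times2$ matrices.

\begin{assumption}
\label{A1}
The one-particle operator is $\fh=-\frac12\Delta+v$, where $v$ is real and
$|v(\bx)|\lesssim1+\sum_{{\bf R}\in\Sigma}|\bx-{\bf R}|^{-1}$. The occupied orbitals
$\phi_1,\ldots,\phi_N\in H^2(\R^3)$ are orthonormal. For every cut-off function $\chi$ we have
$\chi v\in C_b^\infty$ and $\chi\phi_k\in H^\infty$.
\end{assumption}

Hartree-Fock orbitals for point nuclei or smooth finite nuclei are of this kind, cf.~Remark~\ref{HF}.
A function $u\in L^2(\R^6)$ is called a \emph{kernel} and is identified with its Hilbert-Schmidt operator. Thus
$uf$ is the image of a one-particle function $f$, $u\circ u'$ is the composition, $u^T$ is the transpose, and
$\chi u\chi'$ means $\chi(\bx_1)u(\bx_1,\bx_2)\chi'(\bx_2)$. We put $f\otimes g:=f(\bx_1)g(\bx_2)^T$ and
\[
 \fc u:=\frac{u(\bx_1,\bx_2)}{|\bx_1-\bx_2|},\qquad V[f,g]:=\fc(f\otimes g),\qquad
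 W[f,g](\bx):=\int\frac{f(\bx')\cdot g(\bx')}{|\bx-\bx'|}\,d\bx' .
\]
Hardy's inequality gives
\begin{equation}
\label{hardy}
 \|\fc u\|_{L^2}\lesssim\|u\|_{H^1},\qquad \|vf\|_{L^2}\lesssim\|f\|_{H^1},\qquad
 \|W[f,g]\|_{L^\infty}\lesssim\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}

Let $\fq:=\sum_k\phi_k\otimes\phi_k$ and $\fQ:=(1-\fq_1)(1-\fq_2)$, where a subscript indicates the variable on
which an operator acts. The unknowns are singles amplitudes $\theta_i\in H^1(\R^3)$ with $\fq\theta_i=0$ and
pair-amplitudes $\tau_{ij}\in H^1(\R^6)$ with $\fQ\tau_{ij}=\tau_{ij}$, for $1\le i,j\le N$. Set
\[
 \psi_i:=\phi_i+\theta_i,\qquad \tilde\fq:=\sum_k\psi_k\otimes\phi_k,\qquad
 \tilde\fQ:=(1-\tilde\fq_1)(1-\tilde\fq_2),\qquad \Psi_{ij}:=\psi_i\otimes\psi_j-\psi_j\otimes\psi_i .
\]
In models without exchange one takes $\Psi_{ij}:=\psi_i\otimes\psi_j$ instead. We consider equations in $H^{-1}$
of the form
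\begin{align}
\label{doubles}
 \tilde\fQ\bigl[(\fh_1+\fh_2)\tau_{ij}+\fc\Psi_{ij}+\kappa\,\fc\tau_{ij}+\mathcal N_{ij}\bigr]&=0,\\
\label{singles}
 (1-\tilde\fq)\bigl[\fh\psi_i+\mathcal M_i\bigr]&=0 .
\end{align}
In models without singles, (\ref{singles}) is replaced by $\theta_i=0$. The constant $\kappa\in\{0,1\}$ switches
the particle ladder term on or off. Each $\mathcal N_{ij}$ is a finite linear combination of terms
\begin{equation}
\label{terms}
 \tau,\quad W(\bx_1)\tau,\quad W(\bx_2)\tau,\qquad V\circ\tau,\quad\tau\circ V,\qquad\tau\circ V\circ\tau',
\end{equation}
and each $\mathcal M_i$ is a finite linear combination of terms $W\psi_k$, $(\fc\tau)\phi_k$, $\tau(\fh\phi_k)$
and $\tau(W\phi_k)$. Here $\tau,\tau'$ stand for any of the $\tau_{kl}$ or their transposes, and $V,W$ are formed
from any two of the functions $\phi_k,\psi_k$. The coefficients are real numbers which may depend on the solution
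in an arbitrary way. The CCSD and CCD equations are of this form, cf.~Appendix~\ref{ccsd}, and so are the ring CCD
equations of the RPA \cite{SHS08}.

\subsection{The RPA model and its Goldstone diagrams}
\label{diagrams}
The model of \cite{FF18} has no singles and reads
\begin{equation}
\label{rpa}
 \fA_{ij}\tau_{ij}=-\fQ\bigl[\fc\Psi+\kappa\,\fc\tau+L^{h}(\tau)+L^{ph}(\tau)+R(\tau)+B(\tau,\tau)\bigr]_{ij}
\end{equation}
with $\kappa=1$ and $\fA_{ij}:=\fQ(\ff_1+\ff_2-\epsilon_i-\epsilon_j)$. The mean-field operator is
$\ff:=\fh+\sum_k(W[\phi_k,\phi_k]-c\,V[\phi_k,\phi_k])$, where $c=1$ for Hartree-Fock, and $c=0$ if exchange is a
local potential included in $v$. With $(Pu)_{ij}:=u_{ij}-u_{ji}-u_{ij}^T+u_{ji}^T$, the hole ladder, particle-hole
ladder, linear ring and quadratic ring terms are
\begin{align*}
 L^h(\tau)_{ij}&:=\tfrac14\sum_{k,l}\langle\fc\Psi_{kl},\Psi_{ij}\rangle\,\tau_{kl},&
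 L^{ph}(\tau)_{ij}&:=-P\sum_k W[\phi_k,\phi_j](\bx_2)\,\tau_{ik},\\
 R(\tau)_{ij}&:=P\sum_k\tau_{ik}\circ V[\phi_k,\phi_j],&
 B(\tau,\tau')_{ij}&:=\tfrac12P\sum_{k,l}\tau_{ik}\circ\fc\Psi_{kl}\circ\tau'_{lj}.
\end{align*}
This is a special case of (\ref{doubles}). Our upper bounds use only the types of these terms, so ladder or
exchange contributions may be dropped. The definition of diagrams requires a spectral gap.

\begin{assumption}
\label{A2}
We have $\ff\phi_k=\epsilon_k\phi_k$, and $\ff\ge\max_k\epsilon_k+\delta$ on the range of $1-\fq$ for some
$\delta>0$.
\end{assumption}

Then $\fA_{ij}:\fQ H^2\to\fQ L^2$ is invertible. The first diagram is $d_0:=-\fA^{-1}\fQ\fc\Psi$. If $d,d'$ are
diagrams, new ones are obtained by applying $-\fA^{-1}\fQ$ to
\begin{equation}
\label{steps}
 \fc d,\qquad L^h(d),\qquad L^{ph}(d),\qquad R(d),\qquad B(d,d') .
\end{equation}
The diagram $d_0$ has one interaction line and each step adds one line. Diagrams are thus labelled by finite
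rooted trees. Expanding $P$ and the sums splits a diagram into individual Goldstone diagrams. The fixed point
iteration for (\ref{rpa}) with $\tau^{(0)}=d_0$ produces finite sums $\tau^{(n)}$ of diagrams.

\section{Asymptotic properties of pair-amplitudes and diagrams}
\label{results}
Let $\bz:=\bx_1-\bx_2$ and $\by:=\frac12(\bx_1+\bx_2)$. We call the set $\bz=0$ the edge. Fix
$\omega\in C_0^\infty(\R^3)$ with $\omega=1$ near $0$.

\begin{definition}
For an integer $\nu\ge1$ let
\[
 \cR_\nu:=\bigl\{a+\omega(\bz)|\bz|^{2\nu-3}\,b\ :\ a,b\in H^\infty(\R^6)\bigr\}.
\]
For a space $\mathcal X$ of kernels, $\mathcal X(\Omega)$ denotes the set of kernels $u$ such that
$\chi u\chi\in\mathcal X$ for every cut-off function $\chi$.
\end{definition}

By a partition of unity, $u\in\cR_\nu(\Omega)$ equals $a+|\bz|^{2\nu-3}b$ with
$a,b\in C^\infty(\Omega\times\Omega)$. The Taylor series of $b$ at the edge is determined by $u$,
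cf.~Proposition~\ref{borel}, and we define
\[
 \sigma_\nu(u)(\bx):=\gamma_\nu\,b(\bx,\bx),\qquad \gamma_\nu:=(-1)^{\nu-1}4\pi\,(2\nu-2)!\,.
\]
By Proposition~\ref{symbols}, $\chi u\chi$ is, modulo $H^\infty$, the kernel of a classical pseudo-differential
operator with symbol in $S^{-2\nu}_{\cl}(\R^3\times\R^3)$ and principal symbol
$\chi^2\sigma_\nu(u)|\boldeta|^{-2\nu}$. Moreover
\begin{equation}
\label{expansion}
 u\sim\sum_{r\ge0}|\bz|^{2\nu-3+r}\sum_{\substack{0\le\ell\le r\\ r-\ell\ \mathrm{even}}}\ \sum_{m=-\ell}^{\ell}
 g_{r,\ell m}(\bx_1)\,Y_{\ell m}(\bz/|\bz|)\quad\mbox{modulo }C^\infty(\Omega\times\Omega),
\end{equation}
with $g_{r,\ell m}\in C^\infty(\Omega)$. There are no logarithmic terms. The restriction $\ell\le r$ is stronger
than the restriction $\ell\le r+2\nu-3$ in \cite[Theorem~1]{FF18}.

\begin{theorem}
\label{main}
Under Assumption~\ref{A1}, let $(\theta,\tau)$ be any $H^1$ solution of a model (\ref{doubles}), (\ref{singles}),
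with or without singles.
\begin{itemize}
\item[i)] We have $\theta_i\in C^\infty(\Omega)$ and $\tau_{ij}\in\cR_2(\Omega)$. In particular
\[
 \tau_{ij}=a_{ij}+|\bx_1-\bx_2|\,b_{ij},\qquad a_{ij},b_{ij}\in C^\infty(\Omega\times\Omega),
\]
and $\tau_{ij}$ is the kernel of a classical pseudo-differential operator of order $-4$ on $\Omega$, with the
expansion (\ref{expansion}) for $\nu=2$.
\item[ii)] In the coordinates $(\by,\bz)$ the cusp conditions
\begin{equation}
\label{cusp}
 b_{ij}=\tfrac12(\Psi_{ij}+\kappa a_{ij}),\qquad \nabla_\bz b_{ij}=\tfrac14\nabla_\bz(\Psi_{ij}+\kappa a_{ij})
\end{equation}
hold at $\bz=0$. Hence $\sigma_2(\tau_{ij})(\bx)=-4\pi(\Psi_{ij}+\kappa\tau_{ij})(\bx,\bx)$.
\item[iii)] If $v$ and the $\phi_k$ are real analytic in $\Omega$, then $\theta_i$ is real analytic in $\Omega$
and $\tau_{ij}$ is real analytic in $(\Omega\times\Omega)\setminus\{\bz=0\}$.
\end{itemize}
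\end{theorem}

For $\kappa=1$, (\ref{cusp}) says that $\Psi_{ij}+\tau_{ij}$ obeys the cusp conditions known for exact
eigenfunctions \cite{K57,PB66}. These conditions are built into explicitly correlated CC methods, cf.~\cite{KT10}.
The theorem does not assert that solutions exist, and it does not describe them at the nuclei. Nor do we prove
that $a_{ij},b_{ij}$ can be chosen analytic, which would be the full analogue of \cite{FHHS09}.

\begin{theorem}
\label{order}
Let Assumptions~\ref{A1} and \ref{A2} hold. For a diagram $d$ of the model (\ref{rpa}), proceed as follows.
\begin{itemize}
\item[i)] At each particle ladder line, delete the subdiagram on which it acts and keep the line.
\item[ii)] In what remains, let $n_1$ be the number of hole and particle-hole ladder lines, and $n_2$ the number
of all other lines.
\end{itemize}
Then $d$, and each Goldstone diagram in it, belongs to $\cR_{\nu(d)}(\Omega)$ with $\nu(d):=n_1+2n_2$. Its order
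is therefore at most $-2n_1-4n_2$.

For a closed shell two-electron system this order is attained by every diagram without particle ladder lines.
For such a system, the diagram obtained by one particle ladder step from $-\fA^{-1}\fQ B(d_0,d_0)$ has order
exactly $-4$.
\end{theorem}

The rule in \cite[Theorem~1]{FF18} is to remove all ladder insertions and to assign the order $-4n$ if $n$ lines
remain. Theorem~\ref{order} agrees with it when there are no ladder lines, and gains two orders for each hole or
particle-hole ladder line. For particle ladders that rule is not correct as stated: it assigns the order $-12$ to
the last diagram in Theorem~\ref{order}. The reason is that the Coulomb potential creates a new cusp from the
\emph{smooth} part of the diagram on which it acts. The special role of the particle ladder at large momenta has
been observed for the electron gas in \cite{MHGI24}.

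Thus infinitely many diagrams with particle ladder lines can contribute at order $-4$. For a solution $\tau$ we
resum them into
\[
 \hat\tau:=-\fA^{-1}\fQ\,\fc(\Psi+\kappa\tau).
\]

\begin{corollary}
\label{summation}
Under Assumptions~\ref{A1} and \ref{A2}, let $\tau$ be any $H^1$ solution of (\ref{rpa}). Let $S_M$ be the finite
sum of all diagrams without particle ladder lines and with $\nu(d)\le M$, in which $d_0$ is replaced throughout by
$\hat\tau$. Then
\[
 \tau-S_M\in\cR_{M+1}(\Omega)\qquad\mbox{for all }M\ge1 .
\]
If $\kappa=0$, then $\hat\tau=d_0$, and any two solutions differ by a function in $C^\infty(\Omega\times\Omega)$.
In this case $\tau-\tau^{(n)}\in\cR_{n+3}(\Omega)$, and $\tau-\tau^{(n)}\in\cR_{2n+4}(\Omega)$ if $L^h$ and
$L^{ph}$ are dropped as well. This holds whether or not the iteration converges.
\end{corollary}

Sections~\ref{kernels} and \ref{tangential} contain the tools, and the proofs are given in Section~\ref{proofs}.

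\section{Kernel functions and classical pseudo-differential operators}
\label{kernels}
The nuclei play no role in this section, and $\Delta$ denotes the Laplacian on $\R^6$.

\subsection{Taylor expansions at the edge}
As coordinates we use $\bz$ together with a base point, which may be $\bx_1$, $\bx_2$ or $\by$. In each case the
gradient with respect to the base point is $D:=\nabla_1+\nabla_2$. For $s\in\mathbb N_0$ let
\[
 \cH^s:=\{u\ :\ D^\beta u\in H^s(\R^6)\mbox{ for all }\beta\}.
\]
Equivalently, $\partial^\alpha D^\beta u\in L^2$ for all $\beta$ and $|\alpha|\le s$, where $\partial$ may be
taken to be any one of $\nabla_1$, $\nabla_2$, $\nabla_\bz$. We have $\bigcap_s\cH^s=H^\infty$ and
$\cR_{\nu+1}\subset\cR_\nu$, and all these spaces are modules over $C_b^\infty(\R^6)$. Polynomial factors in $\bz$
are harmless next to $\omega$. For $s\ge1$, first order derivatives map $\cR_{\nu+1}+\cH^s$ into
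$\cR_\nu+\cH^{s-1}$.

For $b\in H^\infty(\R^6)$ let $b_r$ be the term of degree $r$ of its Taylor series in $\bz$. It is a homogeneous
polynomial whose coefficients are functions of the base point in $H^\infty(\R^3)$. Conversely, every such sequence
$(b_r)$ comes from some $b\in H^\infty(\R^6)$. This is Borel's lemma: take $b=\sum_r\omega(\lambda_r\bz)b_r$ with
$\lambda_r\to\infty$ fast enough.

\begin{proposition}
\label{borel}
Let $b\in H^\infty(\R^6)$ and $w:=\omega|\bz|^{2\nu-3}b$.
\begin{itemize}
\item[a)] If $b_r=0$ for $r<n$, then $w\in\cH^{2\nu-2+n}$. In particular $\cR_\nu\subset\cH^{2\nu-2}$.
\item[b)] If $w\in\cH^s$ with $s\ge2$, then $b_r=0$ whenever $2\nu-3+r\le s-2$.
\item[c)] $\bigcap_s(\cR_\nu+\cH^s)=\cR_\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
a) By Taylor's formula, $w$ is a sum of terms $\omega|\bz|^{2\nu-3}\bz^\alpha b^\alpha$ with $|\alpha|=n$ and
$b^\alpha\in H^\infty$. The derivatives of $\omega|\bz|^{2\nu-3}\bz^\alpha$ up to order $2\nu-2+n$ are
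$O(|\bz|^{-1})$, hence in $L^2(\R^3)$. The supremum over $\bz$ of any derivative of $b^\alpha$ is square
integrable in the base point.

b) For almost every base point, $w$ is a $C^{s-2}$ function of $\bz$ by Sobolev's embedding. Compare its Taylor
polynomial with its expansion in homogeneous functions. If $q:=2\nu-3+r\le s-2$, then $|\bz|^{2\nu-3}b_r$ must be
a homogeneous polynomial of degree $q$, or zero if $q=-1$. Its parity is $(-1)^r=(-1)^{q+1}$, so it vanishes.

c) Let $u-\omega|\bz|^{2\nu-3}b^{(s)}\in\cH^s$ for each $s$. By b), $b^{(s)}_r$ is independent of $s$ for
$s\ge2\nu-1+r$. Choose $b\in H^\infty$ with these Taylor terms. By a) with $n=s-2\nu+2$, we get
$\omega|\bz|^{2\nu-3}(b^{(s)}-b)\in\cH^s$ for all large $s$. Hence $u-\omega|\bz|^{2\nu-3}b\in H^\infty$.
\end{proof}

\subsection{Symbols and compositions}
Let $\mathcal P_r$ be the space of complex homogeneous polynomials of degree $r$ on $\R^3$. On $\boldeta\ne0$ the
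Fourier transform of $|\bz|^{2\nu-3}$ is $\gamma_\nu|\boldeta|^{-2\nu}$. For $p\in\mathcal P_r$, that of
$|\bz|^{2\nu-3}p$ is therefore
\begin{equation}
\label{fourier}
 \gamma_\nu\,p(i\partial_{\boldeta})|\boldeta|^{-2\nu}=\tilde p(\boldeta)\,|\boldeta|^{-2\nu-2r}
 \quad\mbox{with }\tilde p\in\mathcal P_r .
\end{equation}
If $\tilde p=0$, then $|\bz|^{2\nu-3}p$ is a polynomial, so $p=0$. Hence $p\mapsto\tilde p$ is a bijection of
$\mathcal P_r$. Put $e_{\nu,p}:=\omega|\bz|^{2\nu-3}p$. Since $(1-\omega)|\bz|^{2\nu-3}p$ is a smooth symbol, the
Fourier transform of $e_{\nu,p}$ differs from (\ref{fourier}), for $|\boldeta|\ge1$, by a function which decreases
rapidly with all its derivatives.

\begin{proposition}
\label{symbols}
Let $w=\omega|\bz|^{2\nu-3}b$ with $b\in H^\infty$, and take $\bx=\bx_1$ as base point. Then
$\int e^{-i\bz\cdot\boldeta}w\,d\bz$ belongs to $S^{-2\nu}_{\cl}(\R^3\times\R^3)$ and has the expansion
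$\sum_r\tilde b_r(\bx,\boldeta)|\boldeta|^{-2\nu-2r}$. The kernel $w$ has the expansion (\ref{expansion}), and the
remainder $w_n$ after the terms $r<n$ satisfies
\begin{equation}
\label{remainder}
 |\partial_\bx^\beta\partial_\bz^\alpha w_n|\lesssim|\bz|^{2\nu-3+n-|\alpha|}\qquad\mbox{for }\bz\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $w_n:=\omega|\bz|^{2\nu-3}(b-\sum_{r<n}b_r)$. Taylor's formula gives (\ref{remainder}). On the unit sphere,
$b_r$ contains only spherical harmonics with $\ell\le r$ and $r-\ell$ even, which gives (\ref{expansion}).
By (\ref{remainder}), the $\bz$-derivatives of $\bz^\alpha\partial_\bx^\beta w_n$ up to order $2\nu-1+n+|\alpha|$
are integrable in $\bz$, uniformly in $\bx$. So the symbol of $w_n$ lies in $S^{1-2\nu-n}$. The terms $r<n$ are
covered by (\ref{fourier}), and $n$ is arbitrary.
\end{proof}

\begin{proposition}
\label{composition}
We have $\cH^s\circ\cH^0\subset\cH^s$, $\cH^0\circ\cH^s\subset\cH^s$ and $\cR_\nu\circ\cR_\mu\subset\cR_{\nu+\mu}$.
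In the last case $\sigma_{\nu+\mu}(u\circ u')=\sigma_\nu(u)\sigma_\mu(u')$.
\end{proposition}

\begin{proof}
The first two inclusions follow from $\|u\circ u'\|_{L^2}\le\|u\|_{L^2}\|u'\|_{L^2}$ and
\[
 D(u\circ u')=Du\circ u'+u\circ Du',\quad \nabla_1(u\circ u')=\nabla_1u\circ u',\quad
 \nabla_2(u\circ u')=u\circ\nabla_2u' .
\]
Let $u\in\cR_\nu$, $u'\in\cR_\mu$, and fix $s$. Expand $u$ with base point $\bx_1$ and $u'$ with base point
$\bx_2$. By Proposition~\ref{borel}\,a), modulo $\cH^s$ they are finite sums of terms $f(\bx_1)e_{\nu,p}(\bz)$ and
$e_{\mu,p'}(\bz)g(\bx_2)$, with $f,g\in H^\infty(\R^3)$. Modulo $\cH^s$, the composition is then a finite sum of
terms
\[
 f(\bx_1)\,(e_{\nu,p}*e_{\mu,p'})(\bz)\,g(\bx_2),\qquad p\in\mathcal P_r,\ p'\in\mathcal P_{r'} .
\]
Choose $p''\in\mathcal P_{r+r'}$ such that (\ref{fourier}) for $(\nu+\mu,p'')$ is the product of (\ref{fourier})
for $(\nu,p)$ and for $(\mu,p')$. This is possible by the bijectivity noted above. Then
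$e_{\nu,p}*e_{\mu,p'}-e_{\nu+\mu,p''}$ has compact support and a rapidly decreasing Fourier transform, so it lies
in $C_0^\infty$. Thus $u\circ u'\in\cR_{\nu+\mu}+\cH^s$ for every $s$, and Proposition~\ref{borel}\,c) applies.
By Proposition~\ref{borel}\,b), only $r=r'=0$ contributes to $\sigma_{\nu+\mu}$. For $p=p'=1$ we have
$p''=\gamma_\nu\gamma_\mu/\gamma_{\nu+\mu}$, which gives the product formula.
\end{proof}

\subsection{The Coulomb potential and the Laplacian}

\begin{proposition}
\label{coulomb}
For $s\ge1$, $\fc$ maps $\cR_2+\cH^s$ into $\cR_1+\cH^{s-1}$. If $u\in\cR_2$, then $\fc u\in\cR_1$ and
$\sigma_1(\fc u)(\bx)=4\pi u(\bx,\bx)$.
\end{proposition}

\begin{proof}
The second claim follows from $\fc(a+\omega|\bz|b)=\omega b+(1-\omega)|\bz|^{-1}a+\omega|\bz|^{-1}a$.
Let $w\in\cH^s$. For $|\alpha|\le s-2$, Sobolev's embedding in $\bz$ shows that
$\partial_\bz^\alpha w|_{\bz=0}\in H^\infty(\R^3)$. Subtracting $\omega$ times the corresponding Taylor polynomial,
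which lies in $H^\infty\subset\cR_2$, we may assume that these traces vanish. On $\R^3$ we have the Hardy
inequalities
\[
 \bigl\||\bz|^{-m}f\bigr\|_{L^2}\le\frac{2}{|2m-3|}\,\bigl\||\bz|^{1-m}\nabla f\bigr\|_{L^2},
\]
for $m=1$ and $f\in H^1$, and for $m\ge2$ if in addition $f$ is continuous and $f(0)=0$. Descending induction on
$|\alpha|$ gives $|\bz|^{|\alpha|-s}\partial_\bz^\alpha D^\beta w\in L^2$ for $|\alpha|\le s$ and all $\beta$.
By Leibniz' rule, the $\bz$-derivatives of $|\bz|^{-1}D^\beta w$ up to order $s-1$, taken on $\bz\ne0$, are square
integrable. They are the distributional derivatives, because a point is removable for $H^1(\R^3)$. Hence
$\fc w\in\cH^{s-1}$.
\end{proof}

We have $\frac12\Delta=\Delta_\bz+\frac14\Delta_\by$. For smooth $c$ and $\nu\ge1$ it follows that, as
distributions,
\begin{equation}
\label{laplace}
 \tfrac12\Delta\bigl(|\bz|^{2\nu-1}c\bigr)
 =|\bz|^{2\nu-3}\bigl[(2\nu-1)(2\nu+2\,\bz\cdot\nabla_\bz)c+\tfrac12|\bz|^2\Delta c\bigr].
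\end{equation}
Since $\gamma_{\nu+1}=-2\nu(2\nu-1)\gamma_\nu$, this yields
\begin{equation}
\label{laplacesymbol}
 \sigma_\nu(-\tfrac12\Delta u)=\sigma_{\nu+1}(u)\qquad\mbox{for }u\in\cR_{\nu+1}.
\end{equation}

\begin{proposition}
\label{hadamard}
The operator $(1-\Delta)^{-1}$ maps $\cR_\nu+\cH^s$ into $\cR_{\nu+1}+\cH^{s+2}$.
\end{proposition}

\begin{proof}
It commutes with $D$, so it maps $\cH^s$ into $\cH^{s+2}$. Given $b\in H^\infty$, it remains to find
$c\in H^\infty$ with $(1-\Delta)(\omega|\bz|^{2\nu-1}c)-\omega|\bz|^{2\nu-3}b\in H^\infty$.
By (\ref{laplace}) and Proposition~\ref{borel}\,a), it suffices that the Taylor terms with base point $\by$
satisfy
\[
 -2\bigl[(2\nu-1)(2\nu+2r)+|\bz|^2\Delta_\bz\bigr]c_r+|\bz|^2\bigl(1-\tfrac12\Delta_\by\bigr)c_{r-2}=b_r,
 \qquad c_{-2}=c_{-1}=0 .
\]
The operator in square brackets is injective on $\mathcal P_r$. Indeed, if it annihilates $p$, then
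$|\bz|^{2\nu-1}p$ is harmonic on $\R^3$, hence smooth, and $p=0$ by parity. So the recursion can be solved, and
Borel's lemma provides $c$.
\end{proof}

The local form of this proposition is our induction step.

\begin{proposition}
\label{step}
Let $s\ge1$, $u\in(\cR_{\nu+1}+\cH^s)(\Omega)$ and $\Delta u\in(\cR_\nu+\cH^{s-1})(\Omega)$. Then
$u\in(\cR_{\nu+1}+\cH^{s+1})(\Omega)$.
\end{proposition}

\begin{proof}
For $\rho:=\chi(\bx_1)\chi(\bx_2)$ we have
\[
 (1-\Delta)(\rho u)=\rho u-\rho\Delta u-2\operatorname{div}(u\nabla\rho)+u\Delta\rho .
\]
Using a larger cut-off function, we see that the right hand side lies in $\cR_\nu+\cH^{s-1}$. Apply
Proposition~\ref{hadamard}.
\end{proof}

\section{Tangential regularity and interaction terms}
\label{tangential}
A composition integrates across the nuclei, so it cannot be controlled by information on $\Omega\times\Omega$
alone. We need a global notion of smoothness which is compatible with all interaction terms.

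\subsection{Local deformations}
A \emph{deformation} is a family
\[
 \Phi_t(\bx):=\bx+\sum_{n=1}^qt_nX_n(\bx),\qquad t\in\R^q\mbox{ small},
\]
where the components of the vector fields $X_n$ are cut-off functions. Each $\Phi_t$ is a diffeomorphism, and
$U_tf:=(\det\Phi_t')^{1/2}f(\Phi_t(\cdot))$ is orthogonal on $L^2(\R^3)$. On $\R^6$ we use the same symbols for
$\Phi_t\times\Phi_t$ and $U_t\otimes U_t$. The $U_t$ are uniformly bounded on $H^1$, so by density
$U_tu\to u$ in $H^1$ as $t\to0$, for every $u\in H^1$.

\begin{definition}
Let $s\in\{0,1\}$. A one-particle function or a kernel $u$ is \emph{tangentially smooth in $H^s$} if, for every
deformation, $t\mapsto U_tu$ is a $C^\infty$ map into $H^s$ near $t=0$. If no space is named, $s=0$ is meant.
\end{definition}

We write $\chi\prec\tilde\chi$ if $\tilde\chi=1$ on an $\varepsilon$-neighbourhood of the support of $\chi$, for
some $\varepsilon>0$. Every cut-off function $\chi$ admits such a cut-off function $\tilde\chi$, and then there is
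another one with $\chi\prec\chi'\prec\tilde\chi$.

\begin{lemma}
\label{meaning}
Let $s\in\{0,1\}$.
\begin{itemize}
\item[a)] A function $f\in H^s(\R^3)$ is tangentially smooth in $H^s$ if and only if $\chi f\in H^\infty$ for
every cut-off function $\chi$.
\item[b)] A kernel $u$ which is tangentially smooth in $H^s$ belongs to $\cH^s(\Omega)$. If
$\chi\prec\tilde\chi$, then $\partial_{\bx_1}^\alpha(\chi u(1-\tilde\chi))$ and
$\partial_{\bx_2}^\alpha((1-\tilde\chi)u\chi)$ lie in $L^2$ for all $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\chi\prec\chi'\prec\tilde\chi$ and $\Phi_t(\bx)=\bx+\chi'(\bx)t$ with $t\in\R^3$. Then
$\chi U_tf=\chi f(\cdot+t)$ and
\[
 \chi(U_tu)\chi=\chi\,u(\cdot+t,\cdot+t)\,\chi,\qquad
 \chi(U_tu)(1-\tilde\chi)=\chi\,u(\cdot+t,\cdot)\,(1-\tilde\chi).
\]
Differentiate at $t=0$. The same argument applies with derivatives of $\chi$ in place of $\chi$, and to $u^T$.
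Leibniz' rule then gives b) and the necessity in a). For the sufficiency, let a deformation be given and let
$\chi=1$ on an $\varepsilon$-neighbourhood of the supports of the $X_n$. Then $U_tf=(1-\chi)f+U_t(\chi f)$ for
small $t$, and the last term is smooth in $t$ with values in $H^1$ because $\chi f\in H^\infty$.
\end{proof}

In particular the $\phi_k$ are tangentially smooth in $H^1$, and the $\fh\phi_k$ in $L^2$. The operators $U_t$
commute with tensor products and transposition. Since they are orthogonal,
\begin{equation}
\label{cov1}
 U_t(u\circ u')=U_tu\circ U_tu',\qquad U_t(uf)=(U_tu)(U_tf).
\end{equation}
With $m_t:=|\bx_1-\bx_2|/|\Phi_t(\bx_1)-\Phi_t(\bx_2)|$ we also have
\begin{equation}
\label{cov2}
\begin{gathered}
 U_t\fc u=m_t\,\fc\,U_tu,\qquad U_t(vf)=v(\Phi_t(\cdot))\,U_tf,\\
 W[f,g](\Phi_t(\bx_1))=\int m_t\,\frac{U_tf(\bx_2)\cdot U_tg(\bx_2)}{|\bx_1-\bx_2|}\,d\bx_2 .
\end{gathered}
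\end{equation}
The $X_n$ are Lipschitz, so $t\mapsto m_t$ is analytic with values in $L^\infty(\R^6)$. With $\chi$ as at the end
of the last proof, $v(\Phi_t(\cdot))-v=(\chi v)(\Phi_t(\cdot))-\chi v$ is $C^\infty$ in $t$ with values in
$L^\infty$.

Let $\bH^s$ be a finite product of spaces $H^s(\R^3)$ and $H^s(\R^6)$. We call $F:\bH^1\to\bH^0$
\emph{admissible} if, for every deformation,
\[
 (t,w)\mapsto F_t(w):=U_tF(U_t^{-1}w)
\]
is a $C^\infty$ map into $\bH^0$, for small $t$ and all $w\in\bH^1$. By (\ref{hardy}), (\ref{cov1}) and
(\ref{cov2}), the following expressions are admissible. Start from the components of $w$ and from fixed
tangentially smooth data. Form sums, tensor products, transposes, compositions and images $uf$, and multiply by
$\fc$, $v$ or $W[f,g]$. Here $\fc$ and $v$ may act only on, and $W$ may be formed only from, components of $w$,
data which are tangentially smooth in $H^1$, and their sums, transposes and tensor products. If $F$ is admissible
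and $w$ is tangentially smooth in $H^1$, then $F(w)$ is tangentially smooth, since $U_tF(w)=F_t(U_tw)$.

\begin{lemma}
\label{parameter}
Let $F$ be admissible and let $u\in\bH^1$ solve $-\Delta u=F(u)$. Then $u$ is tangentially smooth in $H^1$.
If $F_t(w)$ is analytic in $(t,w)$ for some deformation, then $t\mapsto U_tu\in\bH^1$ is analytic for that
deformation.
\end{lemma}

\begin{proof}
The linearised operator need not be invertible, or even Fredholm, so we modify it. Let
$\Lambda:=\lambda e^{\Delta}$ and let $C$ be the norm of $F'(u):\bH^1\to\bH^0$. For large $\lambda$,
\[
 \bigl\langle(-\Delta-F'(u)+\Lambda)w,w\bigr\rangle
 \ge\int\Bigl(\tfrac12|\xi|^2-\tfrac12(1+C^2)+\lambda e^{-|\xi|^2}\Bigr)|\hat w|^2\,d\xi\ge\tfrac14\|w\|^2_{\bH^1},
\]
where $\hat w$ is the unitary Fourier transform. By the Lax-Milgram lemma, $-\Delta-F'(u)+\Lambda$ is an
isomorphism $\bH^1\to\bH^{-1}$. Now put
\[
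 \mathcal G(t,w):=-U_t\Delta U_t^{-1}w-F_t(w)+U_t\Lambda U_t^{-1}w-U_t\Lambda u\ \in\bH^{-1}.
\]
Then $\mathcal G(t,U_tu)=0$, and $\partial_w\mathcal G(0,u)$ is the isomorphism just found.

The three terms other than $F_t$ are analytic in $t$. For the first one, the associated bilinear form on $H^1$ has
coefficients which are analytic in $t$ with values in $L^\infty$. For the others, let $\Gamma$ be the Gaussian
kernel of $\Lambda$ and $\rho_t:=(\det\Phi_t')^{1/2}$. The operators $U_t\Lambda U_t^{-1}$ and $U_t\Lambda$ have
the integral kernels
\[
 \rho_t(x)\,\Gamma\bigl(\Phi_t(x)-\Phi_t(x')\bigr)\,\rho_t(x')\quad\mbox{and}\quad
 \rho_t(x)\,\Gamma\bigl(\Phi_t(x)-x'\bigr).
\]
These are holomorphic for small complex $t$. They are bounded by a constant times $e^{-|x-x'|^2/8}$, because the
$X_n$ are bounded and Lipschitz. By Schur's test both operator families are holomorphic on $L^2$.

Thus $\mathcal G$ is $C^\infty$, and analytic if $F_t$ is. By the implicit function theorem, its zeros near $(0,u)$
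form a graph over $t$ of the same regularity. Since $U_tu\to u$ in $\bH^1$, this graph is $t\mapsto U_tu$.
\end{proof}

\begin{remark}
\label{HF}
The Hartree-Fock equations have the form treated in Lemma~\ref{parameter}, with the orbitals as unknowns. By
Lemma~\ref{meaning}\,a), their solutions therefore satisfy Assumption~\ref{A1} whenever $v$ does.
\end{remark}

\subsection{Asymptotic type of the interaction terms}

\begin{lemma}
\label{interactions}
Let $u,u'$ be tangentially smooth kernels, and let $f,g$ be tangentially smooth in $H^1$.
\begin{itemize}
\item[a)] If $u\in(\cR_\nu+\cH^s)(\Omega)$ and $u'\in(\cR_\mu+\cH^s)(\Omega)$, then
$u\circ u'\in(\cR_{\nu+\mu}+\cH^s)(\Omega)$. The same holds without the summands $\cH^s$, and then
$\sigma_{\nu+\mu}(u\circ u')=\sigma_\nu(u)\sigma_\mu(u')$.
\item[b)] If $u$ or $u'$ lies in $H^\infty(\Omega)$, then so does $u\circ u'$.
\item[c)] The kernel $V[f,g]$ is tangentially smooth and lies in $\cR_1(\Omega)$. For every cut-off function,
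$\chi W[f,g]\in C_b^\infty$.
\end{itemize}
\end{lemma}

Here $H^\infty(\Omega)$ is meant in the sense of Definition~1, as a space of kernels.

\begin{proof}
For $\chi\prec\tilde\chi$, the difference $\chi(u\circ u')\chi-(\chi u\tilde\chi)\circ(\tilde\chi u'\chi)$ equals
\[
 \bigl(\chi u(1-\tilde\chi)\bigr)\circ\bigl((1+\tilde\chi)u'\chi\bigr)
 =\bigl(\chi u(1+\tilde\chi)\bigr)\circ\bigl((1-\tilde\chi)u'\chi\bigr).
\]
By Lemma~\ref{meaning}\,b), the first form has all $\bx_1$-derivatives in $L^2$, and the second has all
$\bx_2$-derivatives in $L^2$. So the difference lies in $H^\infty$. Now a) and b) follow from
Proposition~\ref{composition}, since $u,u'\in\cH^0(\Omega)$ and $\cR_\nu\subset\cH^0$.

In c), $V[f,g]$ is an admissible expression, and $f\otimes g\in H^\infty(\Omega)$ by Lemma~\ref{meaning}\,a).
Proposition~\ref{coulomb} gives $V[f,g]\in\cR_1(\Omega)$. By (\ref{cov2}), $W[f,g](\Phi_t(\cdot))$ is $C^\infty$ in
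$t$ with values in $L^\infty$. The deformation used in the proof of Lemma~\ref{meaning} then gives the last claim.
\end{proof}

\section{Application to CC theory}
\label{proofs}

\subsection{Proof of the main theorem}
Fix a solution and freeze the coefficients of $\mathcal N_{ij}$ and $\mathcal M_i$ at their values for this
solution. Put
\[
 E:=\sum_k\psi_k\otimes\fh\phi_k,\qquad G_{ij}:=\fc\Psi_{ij}+\kappa\,\fc\tau_{ij}+\mathcal N_{ij}.
\]
The kernel of $\tilde\fq\fh$ is $E$, and $\tilde\fq_1\tau_{ij}=\tilde\fq_2\tau_{ij}=0$. So the equations become
\begin{align}
\label{doubles2}
 -\tfrac12\Delta\tau_{ij}&=-\bigl(v(\bx_1)+v(\bx_2)\bigr)\tau_{ij}+E\circ\tau_{ij}+\tau_{ij}\circ E^T
 -\tilde\fQ G_{ij},\\
\label{singles2}
 -\tfrac12\Delta\theta_i&=-v\theta_i-\fh\phi_i+E\psi_i-(1-\tilde\fq)\mathcal M_i ,
\end{align}
where
\begin{equation}
\label{projector}
 \tilde\fQ G=G-\tilde\fq\circ G-G\circ\tilde\fq^T+\tilde\fq\circ G\circ\tilde\fq^T .
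\end{equation}
Equation (\ref{singles2}) is omitted if there are no singles. The right hand sides are admissible functions of
$(\theta,\tau)$, regarded now as unconstrained elements of $\bH^1$. By Lemma~\ref{parameter}, all $\theta_i$ and
$\tau_{ij}$ are tangentially smooth in $H^1$. Consequently every kernel occurring on the right of
(\ref{doubles2}) is tangentially smooth. Lemma~\ref{meaning} gives
\[
 \theta_i\in C^\infty(\Omega),\qquad E,\ \tilde\fq,\ \Psi_{ij}\in H^\infty(\Omega),\qquad
 \tau_{ij}\in\cH^1(\Omega).
\]

\emph{Part i).} Suppose that all $\tau_{ij}$ lie in $(\cR_2+\cH^s)(\Omega)$, which is true for $s=1$. By
Lemma~\ref{interactions}\,a) and c), the terms (\ref{terms}) lie in the same space, and so do the terms with $v$.
By Lemma~\ref{interactions}\,b), the terms with $E$ and the last three terms of (\ref{projector}) lie in
$H^\infty(\Omega)$. Therefore
\begin{equation}
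\label{reduced}
 \tfrac12\Delta\tau_{ij}-\fc(\Psi_{ij}+\kappa\tau_{ij})\in(\cR_2+\cH^s)(\Omega).
\end{equation}
Proposition~\ref{coulomb} now gives $\Delta\tau_{ij}\in(\cR_1+\cH^{s-1})(\Omega)$, and Proposition~\ref{step} gives
$\tau_{ij}\in(\cR_2+\cH^{s+1})(\Omega)$. By induction and Proposition~\ref{borel}\,c),
$\tau_{ij}\in\cR_2(\Omega)$.

\emph{Part ii).} Since (\ref{reduced}) holds for all $s$, its left hand side lies in $\cR_2(\Omega)$. Insert
$\tau_{ij}=a+|\bz|b$ and use (\ref{laplace}) with $\nu=1$. We find that, locally in $\Omega\times\Omega$,
\[
 |\bz|^{-1}\bigl(2b+2\,\bz\cdot\nabla_\bz b-\Psi_{ij}-\kappa a\bigr)=a'+|\bz|^{-1}|\bz|^2b'
\]
with smooth $a',b'$. By Proposition~\ref{borel}\,b), the Taylor terms of degrees $0$ and $1$ of the bracket vanish.
This is (\ref{cusp}). The formula for $\sigma_2$ follows from $\gamma_2=-8\pi$.

\emph{Part iii).} If the $X_n$ have compact support in $\Omega$, then $v(\Phi_t(\cdot))-v$, $U_t\phi_k$ and
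$U_t\fh\phi_k$ are analytic in $t$, with values in $L^\infty$, $H^1$ and $L^2$ respectively. So $F_t$ is analytic,
and so is $t\mapsto U_t(\theta,\tau)$. Given two distinct points of $\Omega$, choose
$\chi_1,\chi_2\in C_0^\infty(\Omega)$ with disjoint supports, equal to $1$ near the respective points. Take
$\Phi_t(\bx)=\bx+\chi_1(\bx)t'+\chi_2(\bx)t''$. Near this pair of points,
$U_t\tau_{ij}=\tau_{ij}(\cdot+t',\cdot+t'')$. Cauchy's estimates give
$\|\partial^\alpha\tau_{ij}\|_{L^2}\le C^{|\alpha|+1}\alpha!$ on a neighbourhood, which implies analyticity. The
same argument applies to $\theta_i$. \qed

\subsection{Orders of diagrams and asymptotic summation}
Let $\cT_\nu$ be the space of kernels in $\cR_\nu(\Omega)$ which are tangentially smooth in $H^1$. We use the same
symbol for families indexed by $i,j$.

\begin{lemma}
\label{resolvent}
Under Assumptions~\ref{A1} and \ref{A2}, let $g\in\cR_\nu(\Omega)$ be tangentially smooth. Then
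$u:=\fA_{ij}^{-1}\fQ g$ lies in $\cT_{\nu+1}$, and $\sigma_{\nu+1}(u)=\sigma_\nu(g)$.
\end{lemma}

\begin{proof}
Since $\ff$ commutes with $\fq$, we have $-\frac12\Delta u=\fQ g+F_0(u)$. Here $F_0(u)$ is a linear combination of
$u$, of products of $u$ with $v$ or $W$, and of compositions of $u$ with $V$. By Lemma~\ref{parameter}, $u$ is
tangentially smooth in $H^1$, so $u\in\cH^1(\Omega)$. By Lemma~\ref{interactions}, $\fQ g-g\in H^\infty(\Omega)$,
and $u\in(\cR_{\nu+1}+\cH^s)(\Omega)$ implies $F_0(u)\in(\cR_{\nu+1}+\cH^s)(\Omega)$. Induction with
Proposition~\ref{step} and Proposition~\ref{borel}\,c) give $u\in\cR_{\nu+1}(\Omega)$. Finally
$-\frac12\Delta u-g\in\cR_{\nu+1}(\Omega)$, and (\ref{laplacesymbol}) gives the formula for $\sigma_{\nu+1}$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{order}]
By Lemmas~\ref{interactions} and \ref{resolvent}, $d_0\in\cT_2$. Let $d\in\cT_\nu$ and $d'\in\cT_\mu$ with
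$\nu,\mu\ge2$. By Proposition~\ref{coulomb} and the same lemmas, the five steps (\ref{steps}) lead to
\begin{equation}
\label{gains}
 \cT_2,\qquad\cT_{\nu+1},\qquad\cT_{\nu+1},\qquad\cT_{\nu+2},\qquad\cT_{\nu+\mu+2},
\end{equation}
respectively. This holds for each summand separately. The number $\nu(d)=n_1+2n_2$ obeys the same recursion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{summation}]
The proof of Theorem~\ref{main} shows that $\tau\in\cT_2$, and hence $\hat\tau\in\cT_2$. The solution is a fixed
point of
\[
 \Theta(u):=\hat\tau-\fA^{-1}\fQ\bigl[L^h(u)+L^{ph}(u)+R(u)+B(u,u)\bigr].
\]
Let $u,u'\in\cT_2$ and $u-u'\in\cT_\nu$ with $\nu\ge2$. By (\ref{gains}) and the bilinearity of $B$, we have
$\Theta(u)-\Theta(u')\in\cT_{\nu+1}$. If the ladder terms are absent, the difference lies in $\cT_{\nu+2}$.

We have $S_1=0$, so $\tau-S_1\in\cT_2$. Let $M\ge2$. Every term of $S_M$ other than $\hat\tau$ arises in exactly
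one way by a single step from terms of $S_{M-1}$. Hence $\Theta(S_{M-1})-S_M$ is a finite sum of diagrams with
$\nu(d)>M$, and it lies in $\cT_{M+1}$. By induction,
\[
 \tau-S_M=\bigl(\Theta(\tau)-\Theta(S_{M-1})\bigr)+\bigl(\Theta(S_{M-1})-S_M\bigr)\in\cT_{M+1}.
\]
If $\kappa=0$, then $S_M$ does not depend on $\tau$. The difference of two solutions thus lies in
$\bigcap_\nu\cR_\nu(\Omega)=H^\infty(\Omega)$, by Proposition~\ref{borel}\,a). Finally
$\tau-\tau^{(n)}=\Theta^{n+1}(\tau)-\Theta^{n+1}(0)$, which gives the remaining claims.
\end{proof}

\begin{remark}
In \cite{FF18} the symbol of a diagram is the Fourier integral of the whole kernel, including its smooth part $a$.
If $\Sigma=\emptyset$ and the orbitals decrease rapidly in $H^1$, this symbol also lies in
$S^{-2\nu(d)}_{\cl}(\R^3\times\R^3)$. To see this, note that $u$ decreases rapidly in $H^s$ if and only if
$\xi\mapsto e^{i\xi\cdot x}u$, $\xi\in\R^6$, is $C^\infty$ into $H^s$. Replacing $\ff$ by $\ff+C\fq$ with large $C$
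extends $\fA_{ij}$ to an isomorphism $H^2\to L^2$. Its conjugates by $e^{i\xi\cdot x}$ depend smoothly on $\xi$,
and hence so do their inverses. Thus $\fA_{ij}^{-1}$ turns rapid decrease in $L^2$ into rapid decrease in $H^2$.
By (\ref{hardy}) and induction, all diagrams decrease rapidly. Interpolation with $a\in H^\infty$ gives
$\bz^\alpha a\in H^\infty$ for all $\alpha$, so the symbol of $a$ lies in $S^{-\infty}$.
\end{remark}

\subsection{Two-electron systems}
We prove the last two assertions of Theorem~\ref{order}. Let $N=2$ and $\phi_k=\phi\,e_k$, with a scalar function
$\phi$ and the standard basis $e_1,e_2$ of $\R^2$. Put $K:=V[\phi,\phi]$ and $W:=W[\phi,\phi]>0$. Such systems
exist within the smooth setting of \cite{FF18}. For example, let $\phi$ be the normalised ground state of
$-\frac12\Delta+v_0$ with an attractive well $v_0\in C_0^\infty$, and take $v=v_0-2W$ and $c=0$.

Let $\mathsf J:=e_1\otimes e_2-e_2\otimes e_1$, so that $\mathsf J^2=-1$ and
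$\fc\Psi_{ij}=\mathsf J_{ij}K\,\mathsf J$. All diagrams have the form $d_{ij}=\mathsf J_{ij}T\,\mathsf J$ with a
symmetric scalar kernel $T$. Indeed, inserting this form into the definitions gives, in terms of $T$,
\begin{gather*}
 L^h(T)=\langle\phi,W\phi\rangle\,T,\qquad L^{ph}(T)=-2\bigl(W(\bx_1)+W(\bx_2)\bigr)T,\\
 R(T)=T\circ K+K\circ T,\qquad B(T,T')=T\circ K\circ T'+T'\circ K\circ T .
\end{gather*}
The first diagram is $T_0=-\fA^{-1}\fQ K$, with $\sigma_2(T_0)=-4\pi\phi^2$. By Lemmas~\ref{interactions} and
\ref{resolvent}, the steps $L^h$, $L^{ph}$ and $R$ multiply the principal coefficient by
$-\langle\phi,W\phi\rangle$, $4W$ and $-8\pi\phi^2$ respectively. The step $B$ multiplies the product of the two
principal coefficients by $-8\pi\phi^2$. For a diagram without particle ladder lines, $\sigma_{\nu(d)}(d)$ is
therefore nonzero wherever $\phi\ne0$.

Next consider
\[
 T_1:=-2\,\fA^{-1}(T_0\circ K\circ T_0),\qquad T_2:=-\fA^{-1}\fQ\,\fc T_1 .
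\]
Proposition~\ref{coulomb} and Lemma~\ref{resolvent} give $\sigma_2(T_2)(\bx)=-4\pi T_1(\bx,\bx)$. It remains to
show that this does not vanish identically.

The Coulomb kernel is positive definite, so $K\ge0$ as an operator. Also $\fQ K\ne0$, since $K-\fQ K$ is smooth on
$\Omega\times\Omega$ and $K$ is not. As $\fA$ is positive,
\[
 \tr(K\circ T_0)=-\langle\fQ K,\fA^{-1}\fQ K\rangle<0 .
\]
Hence $K^{1/2}T_0\ne0$, and $S:=T_0\circ K\circ T_0$ is a nonzero nonnegative operator with $\fQ S=S$. The formula
\[
 \fA^{-1}S=\int_0^\infty e^{-s(\ff-\epsilon_1)}\,S\,e^{-s(\ff-\epsilon_1)}\,ds
\]
shows that $-T_1$ is nonzero and nonnegative too. Its kernel is continuous on $\Omega\times\Omega$, so
$T_1(\bx,\bx')^2\le T_1(\bx,\bx)\,T_1(\bx',\bx')$ there. Thus $T_1(\bx,\bx)\not\equiv0$, and $T_2$ has order
exactly $-4$. This completes the proof of Theorem~\ref{order}. \qed

\section{Low-rank approximation of pair-amplitudes}
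\label{approx}
The best $N$-term estimates in \cite{FHS07} and \cite[Section~6]{FF18} start from derivative bounds of the type
(\ref{remainder}). Theorem~\ref{main} supplies these bounds for the solutions, on compact subsets of
$\Omega\times\Omega$. Since it also identifies the principal symbol, it gives precise information on
approximations of low rank, as used in pair natural orbital methods.

Let $s_n(\cdot)$ denote singular values in decreasing order. We use the Weyl law of Birman and Solomyak
\cite{BS77}, see also \cite[Theorem~6.1]{P21}. It states that a classical pseudo-differential operator $T$ of
order $-m<0$ on $\R^3$, with compactly supported kernel and matrix valued principal symbol $\sigma$, satisfies
\[
 \lim_{n\to\infty}n\,s_n(T)^{3/m}
 =\frac{1}{3(2\pi)^3}\int_{\R^3}\int_{S^2}\tr|\sigma(\bx,\boldeta)|^{3/m}\,d\boldeta\,d\bx .
\]

\begin{corollary}
In the setting of Theorem~\ref{main}, put
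\[
 w_{ij}(\bx):=\frac{(4\pi)^{3/4}}{6\pi^2}\,\tr\bigl|(\Psi_{ij}+\kappa\tau_{ij})(\bx,\bx)\bigr|^{3/4}.
\]
Then, for every real $\chi\in C_0^\infty(\Omega)$,
\[
 \lim_{n\to\infty}n\,s_n(\chi\tau_{ij}\chi)^{3/4}=\int|\chi|^{3/2}w_{ij}\,d\bx,\qquad
 \liminf_{n\to\infty}n\,s_n(\tau_{ij})^{3/4}\ge\int_\Omega w_{ij}\,d\bx .
\]
Unless $w_{ij}\equiv0$, the $L^2$ error of the best rank $n$ approximation of $\tau_{ij}$ is at least a positive
constant times $n^{-5/6}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the operator $\chi\tau_{ij}\chi$ is classical of order $-4$. Its principal symbol is
$-4\pi\chi^2(\Psi_{ij}+\kappa\tau_{ij})(\bx,\bx)|\boldeta|^{-4}$, which gives the limit. For $0\le\chi\le1$ we have
$s_n(\tau_{ij})\ge s_n(\chi\tau_{ij}\chi)$. Letting $\chi$ increase to $1$ on $\Omega$ gives the lower bound. The
squared error of the best rank $n$ approximation is $\sum_{n'>n}s_{n'}(\tau_{ij})^2\gtrsim n^{-5/3}$.
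\end{proof}

This is a local counterpart, for CC amplitudes, of Sobolev's eigenvalue asymptotics for the one-particle density
matrix of an exact eigenfunction \cite{So22}. See \cite{FMNS26} for minimisers of the M\"uller functional.

\appendix
\section{The CCSD equations in terms of kernel functions}
\label{ccsd}
The CCSD equations can be written with the similarity transformed Hamiltonian $e^{-T_1}He^{T_1}$, where $T_1$ is
the singles operator, cf.~\cite[Chapter~13]{HJO00}. In the integrals, this transformation replaces occupied kets
$\phi_i$ by $\psi_i$, and virtual bras $\langle\phi_a|$ by $\langle\phi_a|(1-\tilde\fq)$. Let
$\tau_{ij}=\sum_{a,b}t_{ij}^{ab}\,\phi_a\otimes\phi_b$ with antisymmetric amplitudes, and put
\begin{align*}
 \tilde\ff&:=\fh+\sum_k\bigl(W[\phi_k,\psi_k]-V[\psi_k,\phi_k]\bigr),&
 \hat V_{kl}&:=V[\phi_k,\phi_l]-V[\phi_l,\phi_k],\\
 \mu_{kj}&:=\langle\phi_k,\tilde\ff\psi_j\rangle+\tfrac12\sum_l\langle\hat V_{kl},\tau_{jl}\rangle,&
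 Z&:=\tfrac12\sum_{k,l}\tau_{kl}\circ\hat V_{kl}.
\end{align*}
Summation over the virtual indices turns the singles equations into
\[
 (1-\tilde\fq)\Bigl[\tilde\ff\psi_i+\sum_k\tau_{ik}(\tilde\ff^{\,T}\phi_k)+\sum_k(\fc\tau_{ik})\phi_k
 -\sum_{k,l}\tau_{kl}\bigl(W[\phi_k,\psi_i]\phi_l\bigr)\Bigr]=0,
\]
and the doubles equations into
\begin{align*}
 \tilde\fQ\Bigl[&(\tilde\ff_1+\tilde\ff_2)\tau_{ij}+\fc(\Psi_{ij}+\tau_{ij})
 -\sum_k(\mu_{kj}\tau_{ik}+\mu_{ki}\tau_{kj})
 +\tfrac14\sum_{k,l}\langle\hat V_{kl},\Psi_{ij}+\tau_{ij}\rangle\,\tau_{kl}\\
 &+P\sum_k\bigl(\tau_{ik}\circ V[\phi_k,\psi_j]-W[\phi_k,\psi_j](\bx_2)\,\tau_{ik}\bigr)\\
 &+\tfrac12P\sum_{k,l}\tau_{ik}\circ\hat V_{kl}\circ\tau_{lj}+Z\circ\tau_{ij}+\tau_{ij}\circ Z^T\Bigr]=0 .
\end{align*}
Since $V[f,g]g'=W[g,g']f$ and $V[f,g]^T=V[g,f]$, these have the form (\ref{singles}) and (\ref{doubles}) with
$\kappa=1$. The CCD equations are the doubles equations with $\theta_i=0$.

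\end{document}
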